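# Preaisles beyond $t$-proxy smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrbek, Lank, Le Gros and Pavon proved that a tensor preaisle of $D^b_{\rm coh}(X)$, closed under summands and generated by $t$-$\otimes$-proxy small objects, is determined by a Thomason filtration and its image in the singularity category. We remove the smallness hypothesis on every Noetherian scheme, by letting objects of the singularity category carry morphisms to residue fields. We also compute the image of the original invariant. It classifies all proxy small preaisles exactly when every finitely generated module over each local ring of $X$ is $n$-Tor-rigid for some $n$.

## 1. Introduction

### 1.1. What is known

Let $X$ be a Noetherian scheme and $\pi\colon D^b(X)\to D_{\rm sg}(X)$ the quotient of $D^b(X)=D^b_{\rm coh}(X)$ by the perfect complexes. A subcategory of either category is *$\otimes$-suspended* if it is closed under $[1]$, extensions, summands, and tensoring with $\operatorname{Perf}^{\le0}(X)$.

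Such subcategories of $\operatorname{Perf}(X)$ correspond to Thomason filtrations [AJS, DS], which refines the Hopkins–Neeman theorem [Ne]. Takahashi classified those containing the ring over hypersurfaces and quotients of regular rings by regular sequences [T1]. Proxy small thick subcategories over locally dominant rings have also been classified; see [KT].

The closest work is [HLLP]. Attach to a $\otimes$-suspended $\mathcal A\subseteq D^b(X)$ the Thomason filtrations
$$\phi_{\mathcal A}(i)=\bigcup_{M\in\mathcal A,\ j\ge i}\operatorname{supp}H^j(M),\qquad \psi_{\mathcal A}=\phi_{\mathcal A\cap\operatorname{Perf}(X)}.$$
Call $\mathcal A$ *$t$-proxy small* if $\psi_{\mathcal A}=\phi_{\mathcal A}$, and *proxy small* if $\bigcup_i\psi_{\mathcal A}(i)=\bigcup_i\phi_{\mathcal A}(i)$. Remark 2.3 matches this with the terminology of [HLLP]. Writing $\langle-\rangle$ for the suspended closure, put
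$$\Theta(\mathcal A)=(\langle\pi\mathcal A\rangle,\phi_{\mathcal A}).$$
The main result of [HLLP], its Theorem 1.1, is that $\Theta$ is injective on $t$-proxy small subcategories. Building on [Po], that paper also shows that all $\mathcal A$ are $t$-proxy small if and only if $X$ is locally a complete intersection. So on any other scheme, the theorem leaves some subcategories out.

### 1.2. What is proved here

We extend the theorem to all $\otimes$-suspended subcategories, and determine when the extra data this requires can be discarded.

#### 1.2.1. Framed objects

Let $\psi$ be a Thomason filtration. A *$\psi$-framed object* is an object $B\in D_{\rm sg}(X)$ together with, for each $(x,i)$ with $x\notin\psi(i)$, a finite-dimensional $k(x)$-vector space $W^i_x$ and a linear map
$$w^i_x\colon W^i_x\to\operatorname{Hom}_{D_{\rm sg}(\mathcal O_{X,x})}(B_x,k(x)[-i]).$$
An isomorphism consists of compatible isomorphisms of the objects $B$ and of the spaces $W^i_x$.

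Each $M\in D^b(X)$ gives a framed object $\pi_\psi(M)$. Take $B=\pi M$ and $W^i_x=\operatorname{Hom}(M_x,k(x)[-i])$, and let $w^i_x$ be induced by $\pi$.

#### 1.2.2. Structural results

**Theorem 1.1.** *Let $X$ be a Noetherian scheme, $\mathcal A\subseteq D^b(X)$ any $\otimes$-suspended subcategory, and $\psi=\psi_{\mathcal A}$. An object $M$ lies in $\mathcal A$ if and only if $\pi_\psi(M)\cong\pi_\psi(A)$ for some $A\in\mathcal A$. Hence*
$$\widetilde\Theta\colon\mathcal A\mapsto(\pi_\psi(\mathcal A),\psi)$$
*is injective on the set of all $\otimes$-suspended subcategories of $D^b(X)$.*

The spaces $W^i_x$ vanish throughout $\mathcal A$ precisely when $\mathcal A$ is $t$-proxy small, and then $\widetilde\Theta(\mathcal A)$ is just $(\pi\mathcal A,\phi_{\mathcal A})$. If $\mathcal A$ is proxy small, each object has only finitely many nonzero $W^i_x$ at each point. Theorem 4.5 describes which classes occur. That description is by linear conditions, and we do not claim a topological parametrization.

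We next treat $\Theta$ itself. Let $\mathcal B\subseteq D_{\rm sg}(X)$ be $\otimes$-suspended and $\phi$ a Thomason filtration. Call $(\mathcal B,\phi)$ *compatible* if $B_x=0$ in $D_{\rm sg}(\mathcal O_{X,x})$ for all $B\in\mathcal B$ and $x\notin\bigcup_i\phi(i)$. Put
$$\mathcal U_\phi=\{M\in D^b(X): \operatorname{supp}H^i(M)\subseteq\phi(i)\text{ for all }i\}.$$

**Theorem 1.2.** *Let $X$ be a Noetherian scheme.*

1. *The image of $\Theta$ is the set of compatible pairs. On $t$-proxy small subcategories, $\Theta$ is a bijection onto this set, with inverse $(\mathcal B,\phi)\mapsto\pi^{-1}\mathcal B\cap\mathcal U_\phi$.*
2. *Let $\mathcal A$ be any $\otimes$-suspended subcategory, $\Theta(\mathcal A)=(\mathcal B,\phi)$ and $\widehat{\mathcal A}=\pi^{-1}\mathcal B\cap\mathcal U_\phi\supseteq\mathcal A$. For $n\ge0$,*
$$\widehat{\mathcal A}[n]\subseteq\mathcal A\iff\phi(i+n)\subseteq\psi_{\mathcal A}(i)\text{ for all }i.$$

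We call the least such $n$ the *defect* of $\mathcal A$. The case $n=0$ is [HLLP, Theorem 1.1]. Part (1) was known for locally complete intersections [HLLP, Theorem 7.4]. In general it replaces the lifting criterion of [HLLP, Proposition 5.5] by a condition on supports.

#### 1.2.3. Characterization & examples

Call a finitely generated module $M$ over a local ring *$n$-Tor-rigid* if, for every module $Y$, the vanishing of $\operatorname{Tor}_i(M,Y)$ for $n$ consecutive positive $i$ forces it for all larger $i$. The model is Murthy's theorem on complete intersections [Mu]. Here $Y$ is arbitrary; we do not know whether finitely generated $Y$ would suffice below.

**Theorem 1.3.** *For a Noetherian scheme $X$, the following are equivalent.*

1. *$\Theta$ is a bijection from the proxy small $\otimes$-suspended subcategories onto the compatible pairs.*
2. *Every $\otimes$-proxy small object of $D^b(X)$ is $t$-$\otimes$-proxy small.*
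3. *Every $\otimes$-suspended subcategory of $D_{\rm sg}(X)$ is thick.*
4. *For each $x\in X$, every finitely generated $\mathcal O_{X,x}$-module is $n$-Tor-rigid for some $n$.*

*Moreover, $\Theta$ is injective on all $\otimes$-suspended subcategories if and only if $X$ is locally a complete intersection.*

For Gorenstein schemes, (4) is a form of Auslander's condition on the vanishing of Ext (Corollary 6.2). Section 7 shows that every defect occurs, even over a single Artinian Gorenstein ring, and that adding $\psi_{\mathcal A}$ to $\Theta$ does not give a complete invariant. It also answers the question in [HLLP, Example 4.16]: for a dualizing module $\omega$, the object $\omega\oplus R[1]$ need not be $t$-proxy small.

### Notation

Subcategories are strictly full and contain $0$. Grading is cohomological, and $\sup M$ is the top degree of nonzero cohomology. Tensor products of objects of $D^b$ with perfect complexes are derived. Throughout, $(R,\mathfrak m,k)$ is a Noetherian local ring and $K$ is the Koszul complex on generators of $\mathfrak m$. For $R=\mathcal O_{X,x}$ we write $K(x)$. The complex of homomorphisms is $\operatorname{Hom}^\bullet$.

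## 2. Preliminaries

### 2.1. Suspended subcategories

A subcategory is *suspended* if it is closed under $[1]$, extensions and summands. We write $\langle\mathcal S\rangle$ and $\langle\mathcal S\rangle_\otimes$ for the suspended and $\otimes$-suspended closures of $\mathcal S$. In $D^b(R)$ they agree, because objects of $\operatorname{Perf}^{\le0}(R)$ are represented by finite free complexes in degrees $\le0$.

Put $\mathcal A^+=\langle\mathcal A\cup\operatorname{Perf}\rangle$. It is $\otimes$-suspended when $\mathcal A$ is. A suspended subcategory containing $\operatorname{Perf}$ is closed under isomorphism in $D_{\rm sg}$. So $\pi$ identifies these subcategories with the suspended subcategories of $D_{\rm sg}$, and $\mathcal A^+=\pi^{-1}\langle\pi\mathcal A\rangle$.

The next two lemmas are standard.

**Lemma 2.1.** *Let $\mathcal C$ be closed under extensions, and let $L\xrightarrow{a}M\to C\to L[1]$ be a triangle with $C\in\mathcal C$. If $v\colon M\to Y$ is such that $va$ factors through $\mathcal C$, then $v$ factors through $\mathcal C$.*

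*Proof.* Let $va$ factor through $b\colon L\to C'$ with $C'\in\mathcal C$. Then $v$ factors through the homotopy pushout $E$ of $a$ and $b$, and there is a triangle $C'\to E\to C\to C'[1]$. ∎

**Lemma 2.2.** *If $M\in D^b(R)$ has finite length cohomology, then $M\in\langle K\otimes M\rangle$.*

*Proof.* For $t\in\mathfrak m$, some power $t^n$ acts as zero on $M$. So $M$ is a summand of $\operatorname{cone}(t^n)$, which is an iterated extension of copies of $\operatorname{cone}(t)$. Repeat this for each generator of $\mathfrak m$. ∎

### 2.2. Approximation and filtrations

A *Thomason filtration* is a decreasing $\mathbb Z$-indexed sequence of specialization closed subsets of $X$. Put $\mathcal P_\phi=\mathcal U_\phi\cap\operatorname{Perf}(X)$.

We use approximation by perfect complexes ([LN, Theorem 4.1], [St, Tag 08EL]). It says that if $M\in D^b(X)$ is supported on a closed set $Z$ and $m\in\mathbb Z$, then there is a morphism $P\to M$ with cone in $D^{\le m}$, where $P$ is perfect and supported on $Z$.

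Give $Z$ its reduced structure and take $M=\mathcal O_Z$ and $m\le-2$. This yields $Q_Z\in\operatorname{Perf}^{\le0}(X)$ with support $Z$ and $H^0(Q_Z)=\mathcal O_Z$. If $Z\subseteq\phi(i)$, then $Q_Z[-i]\in\mathcal P_\phi$. Hence $\phi_{\mathcal P_\phi}=\phi$.

**Remark 2.3.** One always has $\mathcal P_{\psi_{\mathcal A}}\subseteq\mathcal A$. This is known from [DS], and it is recovered in Theorem 4.5, whose proof does not use this remark.

By [HLLP, Theorem 3.7], an object $E$ is $t$-$\otimes$-proxy small exactly when $\langle E\rangle_\otimes$ is $t$-proxy small. By [HLLP, Lemma 6.2], it is $\otimes$-proxy small exactly when $\langle E\rangle_\otimes$ is proxy small. Both properties pass to the subcategory generated by a family of such objects.

Conversely, let $E\in\mathcal A$. A deep approximation $P$ of $E$ has the same filtration as $E$. If $\mathcal A$ is $t$-proxy small, then $P\in\mathcal A$ and $E\oplus P$ is $t$-$\otimes$-proxy small. If $\mathcal A$ is proxy small, then $P[n]\in\mathcal A$ for $n\gg0$ and $E\oplus P[n]$ is $\otimes$-proxy small. So our two definitions say that $\mathcal A$ is generated by objects of the respective kind.

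### 2.3. Complexes of injectives

For a complex $J$ of injective $R$-modules, $\operatorname{Hom}^\bullet(-,J)$ defines an exact functor on $D^b(R)$, computed on bounded complexes. For a suspended $\mathcal C\subseteq D^b(R)$, let $\mathcal C^\perp$ consist of those $J$ with $\operatorname{Hom}^\bullet(C,J)\in D^{>0}$ for all $C\in\mathcal C$.

**Lemma 2.4.** *An object $M\in D^b(R)$ lies in $\mathcal C$ if and only if $H^0\operatorname{Hom}^\bullet(M,J)=0$ for all $J\in\mathcal C^\perp$.*

*Proof.* By [Kr, §2], the category $K(\operatorname{Inj}R)$ is compactly generated, injective resolutions identify $D^b(R)$ with its compact objects, and $M$ corepresents $H^0\operatorname{Hom}^\bullet(M,-)$. So the condition says that $M$ lies in the aisle generated by $\mathcal C$. The compact objects of that aisle are the objects of $\mathcal C$, by [KN] in the form of [HLLP, Proposition 2.10]. ∎

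## 3. A local-to-global principle

This section reduces membership in a $\otimes$-suspended subcategory to Koszul objects over the local rings. The result sharpens [HLLP, Lemma 6.8] for coherent complexes. For thick subcategories compare [BIK]. The nilpotence argument follows [Ba].

A *denominator at $x$* is a morphism $\epsilon\colon L\to\mathcal O_X$ with $L\in\operatorname{Perf}^{\le0}(X)$ and $\epsilon_x$ invertible. Tensor products of denominators at $x$ are again such.

**Lemma 3.1.** *Let $M,M'\in D^b(X)$ and $x\in X$.*

1. *Each morphism $M_x\to M'_x$ equals $v_x\circ(\epsilon\otimes M)_x^{-1}$ for some denominator $\epsilon\colon L\to\mathcal O_X$ and some $v\colon L\otimes M\to M'$.*
2. *If $v\colon M\to M'$ has $v_x=0$, then $v\circ(\epsilon\otimes M)=0$ for some denominator $\epsilon$.*

*Proof.* Let $Z$ be a closed set not containing $x$, with inclusion $\iota$. We first show that each $C\in D^b(X)$ supported on $Z$ satisfies $\epsilon\otimes C=0$ for some denominator $\epsilon$.

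Quasi-coherent cohomology on $X$ has finite dimension. So for a sufficiently deep approximation $Q_Z$, the map $\mathcal O_X\to\mathcal O_Z$ lifts to $\mathcal O_X\to Q_Z$. The lift is onto on $H^0$, so its fibre $\eta\colon L\to\mathcal O_X$ is a denominator. By adjunction $\mathbf L\iota^*\eta=0$, and the projection formula gives $\eta\otimes\iota_*F=0$ for coherent $F$.

If $\eta^{\otimes a}$ and $\eta^{\otimes b}$ kill the outer terms of a triangle, then $\eta^{\otimes(a+b)}$ kills the middle term. Since $C$ is an iterated extension of shifts of sheaves $\iota_*F$, a power of $\eta$ kills it.

Now $\operatorname{Hom}(M_x,M'_x)$ is the colimit of $\operatorname{Hom}(M|_U,M'|_U)$ over open sets $U\ni x$. Also $D^b(U)$ is the Verdier quotient of $D^b(X)$ by the objects supported on $Z=X\setminus U$ [ELS, Theorem 4.4].

In (1), the morphism is therefore a roof $M\xleftarrow{s}M''\to M'$, where $C=\operatorname{cone}(s)$ is supported on such a $Z$. If $\epsilon\otimes C=0$, then $\epsilon\otimes M$ lifts along $s$. In (2), $v$ factors through such an object $C$, and we again take $\epsilon\otimes C=0$. ∎

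For a $\otimes$-suspended $\mathcal A$, let $\mathcal A_x\subseteq D^b(\mathcal O_{X,x})$ be the suspended subcategory generated by the stalks of its objects. By Lemma 3.1(1), these stalks are already closed under extensions, so $\mathcal A_x$ consists of their summands. The stalks of any generators of $\mathcal A$ generate $\mathcal A_x$. In particular $(\mathcal A^+)_x=(\mathcal A_x)^+$.

**Proposition 3.2.** *An object $M\in D^b(X)$ lies in $\mathcal A$ if and only if $K(x)\otimes M_x\in\mathcal A_x$ for all $x\in X$.*

*Proof.* Necessity is clear. For sufficiency, use Noetherian induction on $\operatorname{supp}M$. Let $x$ be a generic point of this support. By Lemma 2.2, $M_x\in\mathcal A_x$. So the identity of $M_x$ factors through the stalk of an object of $\mathcal A$.

Apply Lemma 3.1(1) to both factors, and then Lemma 3.1(2). This gives a denominator $\epsilon$ such that $\epsilon\otimes M$ factors through $\mathcal A$.

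The object $C=\operatorname{cone}(\epsilon)$ lies in $\operatorname{Perf}^{\le0}(X)$ and vanishes at $x$. Thus $C\otimes M$ satisfies the hypothesis and has smaller support, so it lies in $\mathcal A$. By Lemma 2.1, the identity of $M$ factors through $\mathcal A$. ∎

## 4. Tests and framed objects

This section proves Theorem 1.1. The idea is to apply $\mathbf R\!\operatorname{Hom}(k,-)$ to the complexes of Lemma 2.4. They then become graded vector spaces, up to an acyclic complex that sees only the singularity category.

### 4.1. Tests

**Definition 4.1.** A *test* over $R$ consists of

- a graded $k$-vector space $N=\bigoplus_jN^j[-j]$, viewed in $D(R)$;
- a contravariant cohomological functor $G$ from $D_{\rm sg}(R)$ to abelian groups;
- a natural transformation $\theta_M\colon\operatorname{Hom}(M,N)\to G(\pi M)$ on $D^b(R)$.

An object $M$ *passes* the test if $\theta_M$ is injective and $\theta_{M[m]}$ is bijective for all $m\ge1$. A subcategory passes if all its objects do.

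**Lemma 4.2.** *Fix a test.*

1. *The objects that pass form a suspended subcategory.*
2. *A perfect complex $P$ passes if and only if $N^j=0$ for all $j\le\sup P$.*

*Proof.* In (1), shifts and summands are clear, and extensions follow from the two four lemmas.

In (2), $P$ passes if and only if $\operatorname{Hom}(P[m],N)=0$ for all $m\ge0$. This holds when $N\in D^{>\sup P}$. Conversely, for $j\le\sup P$, Nakayama's lemma gives a nonzero morphism $P[\sup P-j]\to k[-j]$, so $N^j=0$. ∎

**Proposition 4.3.** *Let $\mathcal C\subseteq D^b(R)$ be suspended. If $M$ passes every test that $\mathcal C$ passes, then $K\otimes M\in\mathcal C$.*

*Proof.* Let $J\in\mathcal C^\perp$, and let $F$ be a free resolution of $k$. Then $J'=\operatorname{Hom}^\bullet(F,J)$ is a complex of injectives, and for $E\in D^b(R)$ we have
$$\operatorname{Hom}^\bullet(E,J')\simeq\mathbf R\!\operatorname{Hom}\bigl(k,\operatorname{Hom}^\bullet(E,J)\bigr).\tag{4.1}$$
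In particular $J'\in\mathcal C^\perp$.

In $D(R)$, the complex $J'\simeq\mathbf R\!\operatorname{Hom}(k,J)$ comes from $D(k)$. So it is isomorphic to a graded vector space $N$. Choose a quasi-isomorphism $J'\to I$ to a K-injective complex of injectives, with cone $V$. As $V$ is acyclic, $H^0\operatorname{Hom}^\bullet(-,V)$ vanishes on perfect complexes and defines a cohomological functor $G$ on $D_{\rm sg}(R)$. The map $I\to V$ gives $\theta$, and so a test.

There are exact sequences
$$\operatorname{Hom}(E[1],N)\xrightarrow{\theta}G(\pi E[1])\to H^0\operatorname{Hom}^\bullet(E,J')\to\operatorname{Hom}(E,N)\xrightarrow{\theta}G(\pi E).$$
Hence $E$ passes this test if and only if $\operatorname{Hom}^\bullet(E,J')\in D^{>0}$. So $\mathcal C$ passes, and therefore $M$ does.

By (4.1), $\mathbf R\!\operatorname{Hom}(k,\operatorname{Hom}^\bullet(M,J))\in D^{>0}$. Since $K$ is an iterated extension of objects $k[i]$ with $i\ge0$, it follows that $\operatorname{Hom}^\bullet(K\otimes M,J)\in D^{>0}$. Now apply Lemma 2.4. ∎

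**Lemma 4.4.** *Fix a test with $N\in D^{>g}$, where $g\in\mathbb Z\cup\{\pm\infty\}$. Let $\sigma\colon\pi M\to\pi M'$ be an isomorphism. Suppose that for each $j>g$ there is a linear isomorphism*
$$\lambda^j\colon\operatorname{Hom}(M',k[-j])\to\operatorname{Hom}(M,k[-j])\quad\text{with}\quad\pi(\lambda^ju)=\pi(u)\,\sigma .$$
*Then $M$ passes if and only if $M'$ does.*

*Proof.* The hypothesis is inherited by $M[m]$ and $M'[m]$ for $m\ge0$. So it suffices to construct an isomorphism $\lambda\colon\operatorname{Hom}(M',N)\to\operatorname{Hom}(M,N)$ with $\theta_M\lambda=G(\sigma)\theta_{M'}$.

Write $\sigma=\pi(b)^{-1}\pi(a)$, where $a\colon M\to L$ and $b\colon M'\to L$ have perfect cones. Choose $p$ so small that $a$ and $b$ induce isomorphisms on $\operatorname{Hom}(-,Y)$ for every $Y\in D^{\le p}$. Choose $q>p$ with $M,M'\in D^{\le q}$. Decompose
$$N=N^{\le p}\oplus\bigoplus_{p<j\le q}N^j[-j]\oplus N^{>q}.$$
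The last summand receives no morphisms from $M$ or $M'$. On the first, put $\lambda=a^*(b^*)^{-1}$. The required identity holds there by naturality of $\theta$.

On a middle summand with $j>g$, use $\operatorname{Hom}(M',N^j[-j])=N^j\otimes_k\operatorname{Hom}(M',k[-j])$ and put $\lambda=1\otimes\lambda^j$. View $\nu\in N^j$ as a morphism $k[-j]\to N$. Then
$$\theta_M(\nu\circ\lambda^ju)=G(\pi\lambda^ju)\,\theta(\nu)=G(\sigma)G(\pi u)\,\theta(\nu)=G(\sigma)\,\theta_{M'}(\nu\circ u).$$
The middle summands with $j\le g$ are zero. ∎

### 4.2. Results

A *$\psi$-test* on $X$ is a point $x$ together with a test over $\mathcal O_{X,x}$ such that $N^j=0$ whenever $x\in\psi(j)$. An object $M$ passes it if $M_x$ does.

When $x\in\bigcup_i\psi(i)$, the space $N$ is bounded below. By Yoneda's lemma, $\theta$ is then just a family of linear maps $N^j\to G(k(x)[-j])$. Such tests involve nothing but the singularity category and its object $k(x)$.

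**Theorem 4.5.** *Let $\psi$ be a Thomason filtration on $X$.*

1. *The classes of objects cut out by families of $\psi$-tests are exactly the $\otimes$-suspended subcategories containing $\mathcal P_\psi$.*
2. *Every $\otimes$-suspended $\mathcal A$ is cut out by $\psi_{\mathcal A}$-tests.*
3. *Whether $M$ passes a $\psi$-test depends only on the isomorphism class of $\pi_\psi(M)$.*

*Proof.* By Lemma 4.2, a family of $\psi$-tests cuts out a $\otimes$-suspended subcategory containing $\mathcal P_\psi$.

Conversely, let $\mathcal A$ be $\otimes$-suspended. By Propositions 3.2 and 4.3, it is cut out by the tests passed by the categories $\mathcal A_x$. These are $\psi_{\mathcal A}$-tests by Lemma 4.2(2). If $\mathcal P_\psi\subseteq\mathcal A$, then $\psi(i)\subseteq\psi_{\mathcal A}(i)$ for all $i$, so they are also $\psi$-tests. This proves (1) and (2).

Part (3) is Lemma 4.4 with $g=\sup\{j:x\in\psi(j)\}$. ∎

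*Proof of Theorem 1.1.* Combine parts (2) and (3) of Theorem 4.5. ∎

The filtration $\psi_{\mathcal A}$ can itself be read off from the maps to the singularity category.

**Corollary 4.6.** *One has $x\in\psi_{\mathcal A}(i)$ if and only if, for every $y\in\overline{\{x\}}$, some $M\in\mathcal A$ has a nonzero morphism $u\colon M_y\to k(y)[-i]$ with $\pi u=0$.*

*Proof.* Put $Z=\overline{\{x\}}$. If $x\in\psi_{\mathcal A}(i)$, take $M=Q_Z[-i]$.

Conversely, consider a test passed by $\mathcal A_y$ with $y\in Z$. If $0\ne\nu\in N^j$ with $j\le i$, then $\nu\circ u[i-j]$ is a nonzero element of $\ker\theta_{M_y[i-j]}$, which is impossible. So $N\in D^{>i}$. Thus $Q_Z[-i]$ passes all the tests that cut out $\mathcal A$. ∎

The dimensions of the kernels of the maps $w^i_x$ are Martsinkovsky's $\xi$-invariants [Ma]. So over a local ring, a complex with a nonzero $\xi$-invariant finitely builds the Koszul complex.

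## 5. The image and the fibres of $\Theta$

This section proves Theorem 1.2, and then decides when a fibre of $\Theta$ can contain more than one proxy small subcategory.

Let $\mathcal C\subseteq D^b(R)$ be suspended. Its *level* is the largest $g\in\mathbb Z\cup\{\pm\infty\}$ such that $N\in D^{>g}$ for every test that $\mathcal C$ passes. By Lemma 4.2(2), $\mathcal A_x$ has level at least $i$ when $x\in\psi_{\mathcal A}(i)$. Put
$$\mathcal C'=(\mathcal C\cap D^{\le g+1})^+,$$
where $D^{\le\infty}$ is everything and $D^{\le-\infty}=0$.

**Lemma 5.1.**

1. *Each $M\in\mathcal C'\cap D^{\le g}$ passes every test that $\mathcal C$ passes.*
2. *If $g$ is finite and $M\in\mathcal C\cap\mathcal C'[1]$, then $\sup M\ne g+1$.*

*Proof.* Fix a test passed by $\mathcal C$. For $E\in\mathcal C\cap D^{\le g+1}$ and $m\ge1$, we have $G(\pi E[m])\cong\operatorname{Hom}(E[m],N)=0$. The objects with this vanishing for all $m\ge1$ form a suspended subcategory containing $\operatorname{Perf}(R)$. Hence $G\pi$ vanishes on $\mathcal C'[1]$.

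In (1), $\operatorname{Hom}(M[m],N)=0$ for $m\ge0$ and $G(\pi M[m])=0$ for $m\ge1$, so $M$ passes.

In (2), choose the test with $N^{g+1}\ne0$. Since $\theta_M$ is injective with zero target, $\operatorname{Hom}(M,k[-g-1])=0$. By Nakayama's lemma, $\sup M\ne g+1$. ∎

*Proof of Theorem 1.2.* We begin with (2). Since $\mathcal P_\phi\subseteq\widehat{\mathcal A}$, the left side implies the right side.

Assume the right side. Let $M\in\widehat{\mathcal A}$ and $x\in X$, and let $g$ be the level of $\mathcal C=\mathcal A_x$. The assumption puts the stalks at $x$ of all objects of $\mathcal U_\phi[n]$ in $D^{\le g}$. So $\mathcal C[n]\subseteq\mathcal C\cap D^{\le g}$, and
$$M_x[n]\in\mathcal C^+[n]\cap D^{\le g}\subseteq\mathcal C'\cap D^{\le g}.$$
By Lemma 5.1(1), $M[n]$ passes all the tests that cut out $\mathcal A$.

For (1), every value of $\Theta$ is clearly compatible. The case $n=0$ of (2) gives $\mathcal A=\widehat{\mathcal A}$ for $t$-proxy small $\mathcal A$.

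Now let $(\mathcal B,\phi)$ be compatible, and put $\mathcal E=\pi^{-1}\mathcal B$ and $\mathcal A=\mathcal E\cap\mathcal U_\phi$. As $\mathcal P_\phi\subseteq\mathcal A$, we have $\psi_{\mathcal A}=\phi_{\mathcal A}=\phi$. It remains to show that $\mathcal E\subseteq\mathcal A^+$. By Proposition 3.2, we need $K(x)\otimes M_x\in\mathcal A_x^+$ for $M\in\mathcal E$ and $x\in X$.

This is clear if $M_x$ is perfect. Otherwise $Z=\overline{\{x\}}\subseteq\phi(i)$ for some $i$. Approximate $Q_Z\otimes M$ with support in $Z$ and with cone in $D^{\le i}$. The cone lies in $\mathcal A$, so $Q_Z\otimes M\in\mathcal A^+$.

By Lemma 4.2(2), $\mathcal O_{X,x}$ and $(Q_Z)_x$ pass the same tests. So Proposition 4.3 gives $K(x)\in\langle(Q_Z)_x\rangle$. Tensoring with $M_x$ finishes the proof. ∎

**Theorem 5.2.** *For a $\otimes$-suspended $\mathcal B\subseteq D_{\rm sg}(X)$, the following are equivalent.*

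1. *$\mathcal B$ is thick.*
2. *Every proxy small $\mathcal A$ with $\langle\pi\mathcal A\rangle=\mathcal B$ and $\bigcap_i\phi_{\mathcal A}(i)=\varnothing$ is $t$-proxy small.*

*Proof.* (1)⇒(2). Fix $x$. Let $g$ be the level of $\mathcal C=\mathcal A_x$, and put $f=\sup\{i:x\in\phi_{\mathcal A}(i)\}<\infty$.

Suppose $g<f$. Then $g$ is finite, because $\mathcal A$ is proxy small. The category $\mathcal C^+$ is thick and $\mathcal C[f-g]\subseteq\mathcal C\cap D^{\le g}$. Hence $\mathcal C'=\mathcal C^+=\mathcal C'[1]$. But $\mathcal C$ contains an object with supremum $f$, and so one with supremum $g+1$. This contradicts Lemma 5.1(2).

So $g\ge f$ at every point. Therefore $\mathcal P_{\phi_{\mathcal A}}$ passes all the tests that cut out $\mathcal A$, and $\psi_{\mathcal A}=\phi_{\mathcal A}$.

(2)⇒(1). Suppose that $\mathcal E=\pi^{-1}\mathcal B$ is not thick. By Proposition 3.2, there are a point $x$ and an object $E_0\in\mathcal E_x$ with finite length cohomology such that $E_0\notin\mathcal E_x[1]$. Put $k=k(x)$. Call a morphism *negligible* if it factors through $\mathcal E_x[1]$.

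*Step 1: some morphism from an object of $\mathcal E_x$ to a shift of $k$ is not negligible.*

Let $\mathcal Y$ be the class of objects $Y$ such that all morphisms from $\mathcal E_x$ to $Y$ are negligible. We claim that it is closed under extensions. Take a triangle $Y'\to Y\to Y''$ with $Y',Y''\in\mathcal Y$, and a morphism $u\colon E\to Y$ with $E\in\mathcal E_x$.

The composite $E\to Y''$ factors through some $E\to E_1[1]$ with $E_1\in\mathcal E_x$. The fibre $E_2$ of $E\to E_1[1]$ lies in $\mathcal E_x$. The restriction of $u$ to $E_2$ factors through $Y'$, so it is negligible. By Lemma 2.1, $u$ is negligible.

Now $E_0\notin\mathcal Y$, and $E_0$ is an iterated extension of shifts of $k$. Hence some $k[-s]$ is not in $\mathcal Y$.

*Step 2: lifting to $X$.*

Put $Z=\overline{\{x\}}$. By Step 1 and Lemma 3.1(1), there is a morphism $v\colon M\to\mathcal O_Z[-s]$ with $M\in\mathcal E$ and $v_x$ not negligible. Approximation gives a morphism $\operatorname{cone}(v)\to C$ with perfect fibre and $C\in D^{\le s-2}$. Let $M'$ be the fibre of $\mathcal O_Z[-s]\to C$.

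By the octahedral axiom, $v$ factors through a morphism $M\to M'$ with perfect cone. So $M'\in\mathcal E\cap D^{\le s}$ and $H^s(M')=\mathcal O_Z$. The space $\operatorname{Hom}(M'_x,k[-s])$ is one-dimensional, and $v_x$ factors through a generator of it. That generator is therefore not negligible.

*Step 3: the subcategory.*

Let $\phi(i)$ be $X$, $Z$ and $\varnothing$ for $i<s$, $i=s$ and $i>s$ respectively. Define
$$\mathcal A=\{A\in\mathcal E\cap\mathcal U_\phi:\ \text{no nonzero morphism }A_x\to k[-s]\text{ is negligible}\}.$$
We check that the condition on $A_x$ defines a suspended subcategory of $\mathcal E_x\cap D^{\le s}$. Summands are clear, and objects of $D^{\le s-1}$ have no morphisms to $k[-s]$.

For an extension $A'\to A\to A''$ of objects satisfying the condition, let $u\colon A\to k[-s]$ be negligible. It vanishes on $A'$, so it factors through some $u''\colon A''\to k[-s]$. The cone of $A\to A''$ is $A'[1]\in\mathcal E_x[1]$, so $u''$ is negligible by Lemma 2.1. Hence $u''=0$ and $u=0$.

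So $\mathcal A$ is $\otimes$-suspended. It contains $\mathcal E\cap D^{\le s-1}$. It is therefore proxy small, and $\mathcal A^+=\mathcal E$ by approximation. It contains $M'$, so $\phi_{\mathcal A}=\phi$. It does not contain $Q_Z[-s]\in\mathcal P_\phi$, since all morphisms out of a perfect complex are negligible. Thus $\mathcal A$ is not $t$-proxy small. ∎

## 6. Characterizations

This section translates thickness into rigidity of Tor. Call $M\in D^b(R)$ *recurrent* if $M[-1]\in\langle M\rangle^+$. This depends only on $\pi M$ up to shift, so it can be checked on a syzygy module.

**Lemma 6.1.** *A finitely generated $R$-module $M$ is recurrent if and only if it is $n$-Tor-rigid for some $n$.*

*Proof.* Let $M$ be recurrent. For some $r$, the object $M[-1]$ is built by extensions and summands from the objects $M[j]$ with $0\le j\le r$ and $R[j]$ with $|j|\le r$.

Let $Y$ be a module and $i>r$, and suppose that $\operatorname{Tor}_{i-j}(M,Y)=0$ for $0\le j\le r$. Then $\operatorname{Tor}_i(-,Y)$ vanishes on all these building blocks, and hence on $M[-1]$. That is, $\operatorname{Tor}_{i+1}(M,Y)=0$. By induction, $M$ is $(r+1)$-Tor-rigid.

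Conversely, let $M$ be $n$-Tor-rigid and $V\in(\langle M\rangle^+)^\perp$. Then $V$ is acyclic. If $Y$ is its module of cycles in degree $-n$, then
$$\operatorname{Ext}^j(M,Y)=H^{j-n}\operatorname{Hom}^\bullet(M,V)\qquad(j\ge1).$$
These groups vanish for $1\le j\le n$. Matlis duality gives $\operatorname{Ext}^j(M,Y)^\vee\cong\operatorname{Tor}_j(M,Y^\vee)$, so they also vanish for $j=n+1$. Thus $H^0\operatorname{Hom}^\bullet(M[-1],V)=0$, and Lemma 2.4 applies. ∎

*Proof of Theorem 1.3.* By Theorem 1.2, condition (1) says that every proxy small subcategory is $t$-proxy small. By Remark 2.3 this is (2). Theorem 5.2 gives (1)⇒(3). Applied to the subcategories $\langle E\rangle_\otimes$, it also gives (3)⇒(2).

Condition (3) says that $M[-1]\in(\langle M\rangle_\otimes)^+$ for all $M\in D^b(X)$. Taking stalks of coherent sheaves and using Lemma 6.1, we get (4). By the same lemma, (4) implies:

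$(*)$ every complex with finite length cohomology over each $\mathcal O_{X,x}$ is recurrent.

Under $(*)$, we have $K(x)\otimes M_x[-1]\in\langle K(x)\otimes M_x\rangle^+\subseteq\langle M_x\rangle^+$ for all $M$ and $x$. So Proposition 3.2 gives (3).

Finally, by Theorem 1.2, $\Theta$ is injective on all $\otimes$-suspended subcategories if and only if all of them are $t$-proxy small. By Remark 2.3 and [HLLP, Proposition 1.2], this means that $X$ is locally a complete intersection. ∎

**Corollary 6.2.** *Let $X$ be Gorenstein. Conditions (1)–(4) of Theorem 1.3 hold if and only if each local ring of $X$ has the following property. For every finitely generated $M$ there is $b$ such that, for every module $Y$,*
$$\operatorname{Ext}^{\gg0}(M,Y)=0\implies\operatorname{Ext}^{>b}(M,Y)=0.$$

*Proof.* By Matlis duality we may replace Ext by Tor. Passing to syzygies, we need only consider maximal Cohen–Macaulay $M$. We show that $b$ exists if and only if $M^*=\operatorname{Hom}(M,R)$ is recurrent.

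Suppose $M^*$ is recurrent, and apply $\mathbf R\!\operatorname{Hom}(-,R)$. Then, for some $r$, the object $M[1]$ is built from the objects $M[-j]$ with $0\le j\le r$ and $R[j]$ with $|j|\le r$. So for $i>r$, the vanishing of $\operatorname{Tor}_i,\dots,\operatorname{Tor}_{i+r}$ forces that of $\operatorname{Tor}_{i-1}$. Take $b=r$.

Conversely, let $V\in(\langle M^*\rangle^+)^\perp$, and let $Y$ be its cycles in degree $b+3$. For injective $I$ we have $\operatorname{Hom}(M^*,I)\cong M\otimes I$ and $\operatorname{Tor}_{>0}(M,I)=0$. Hence
$$\operatorname{Tor}_i(M,Y)=H^{b+2-i}\operatorname{Hom}^\bullet(M^*,V)\qquad(i\ge1).$$
This vanishes for $i\ge b+2$, and so also for $i=b+1$. Apply Lemma 2.4. ∎

A local ring is *dominant* if every nonzero object of its singularity category generates a thick subcategory containing the residue field [T2]. Regular rings are dominant, and so are Golod rings [KM].

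**Corollary 6.3.** *Conditions (1)–(4) of Theorem 1.3 hold if each completed local ring of $X$ is a quotient of a dominant local ring by a regular sequence.*

*Proof.* We verify $(*)$. Let $M$ have finite length cohomology.

Suppose first that $R$ is dominant and $M$ is not perfect. Then $\langle M\rangle^+$ contains some shift of $k$. The cone of $K\to k$ lies in $\langle k[2]\rangle$, so $k\in\langle k[2]\rangle^+$. Hence $\langle M\rangle^+$ contains all shifts of $k$, and so it contains $M[-1]$.

Next let $R=\Lambda/(f)$, where $f$ is a nonzerodivisor and $\Lambda$ satisfies $(*)$. The object $C=R\otimes^{\mathbf L}_\Lambda M$ is recurrent, since $M$ is recurrent over $\Lambda$. The standard triangle $M[1]\to C\to M\to M[2]$ gives $C\in\langle M\rangle$, so $C[-1]\in\langle M\rangle^+$. The triangle $C[-1]\to M[-1]\to M[1]$ then gives $M[-1]\in\langle M\rangle^+$.

Finally, recurrence descends from the completion, by Lemma 6.1 applied to a syzygy and faithful flatness. ∎

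## 7. Examples

This section shows that the results above are sharp. We use the ring and complex of Gasharov and Peeva [GP]. Making a single differential degenerate is an idea of Jorgensen and Şega [JS]. The passage to a trivial extension follows [DGI] and [HLLP, Example 4.11].

Let $\Bbbk$ be a field with an element $\alpha\in\Bbbk^\times$ of infinite order. Put
$$A=\frac{\Bbbk[t_1,t_2,t_3,t_4]}{(t_1^2,\,t_2^2,\,t_3^2,\,t_4^2,\,t_2t_3,\,\alpha t_1t_2+t_2t_4,\,t_1t_3+t_3t_4)},\qquad d_i=\begin{pmatrix}t_1&\alpha^it_2\\ t_3&t_4\end{pmatrix}.$$
The ring $A$ has basis $1,t_1,t_2,t_3,t_4,t_1t_2,t_1t_3,t_1t_4$, and $d_id_{i+1}=0$. Let $C$ be the complex with $C_i=A^2$ and differentials $d_i\colon C_i\to C_{i-1}$, for $i\in\mathbb Z$.

Multiplying the two columns of $d_i$ by the variables spans the six-dimensional quadratic part of $A^2$. The same holds for the transpose. So all these maps have rank $8$ on a space of dimension $16$. Hence $C$ and $\operatorname{Hom}^\bullet(C,A)$ are acyclic.

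Let $Y=\Bbbk^2\oplus\Bbbk^2$. Let $t_1,t_2,t_3,t_4$ kill the second summand and map the first to the second by
$$1,\qquad e_{11},\qquad e_{12},\qquad e_{12}+e_{21}$$
respectively, where the $e_{pq}$ are matrix units. The differentials of $C\otimes Y$ and $\operatorname{Hom}^\bullet(C,Y)$ are given by the block matrices
$$\begin{pmatrix}1&\alpha^ie_{11}\\ e_{12}&e_{12}+e_{21}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&e_{12}\\ \alpha^ie_{11}&e_{12}+e_{21}\end{pmatrix}.$$
Their Schur complements are $e_{12}+e_{21}$ and $(1-\alpha^i)e_{12}+e_{21}$. The first is always invertible, and the second is singular only for $i=0$. So $C\otimes Y$ is acyclic, while $\operatorname{Hom}^\bullet(C,Y)$ has cohomology exactly in degrees $-1$ and $0$.

Let $S=A\ltimes Y$, with dualizing module $\omega$. Put $F=\operatorname{Hom}^\bullet_A(C,S)$, a complex of finite free $S$-modules. Then $\Phi=F\otimes_S-$ is an exact functor on $D^b(S)$. Since $C\otimes_AS$ is acyclic and $\omega$ is injective,
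$$\Phi(\omega)=\operatorname{Hom}^\bullet_S(C\otimes_AS,\omega)\simeq0,\qquad\text{while}\qquad\sup\Phi(S)=0 .$$

**Example 7.1 (every defect occurs).** For $n\ge0$, the functor $\Phi$ sends $\langle\omega\oplus S[n]\rangle$ into $D^{\le-n}$. So this proxy small subcategory does not contain $S[n-1]$, and its defect is exactly $n$. In particular, $\omega\oplus S[1]$ is not $t$-proxy small.

The ring $S'=S\ltimes\omega$ is Artinian Gorenstein. View $\omega$ as an $S'$-module through $S'\to S$. Restricting scalars to $S$ and applying $\Phi$ shows that $\langle\omega\oplus S'[n]\rangle$ has defect exactly $n$. This supplies the Gorenstein example missing in [HLLP, Remark 4.12].

**Example 7.2 (the hypothesis in Theorem 5.2(2) is needed).** Let $\mathcal A$ be the suspended subcategory generated by $S$ and all shifts of $\omega$. It is proxy small, and $\langle\pi\mathcal A\rangle$ is thick. But $\Phi(\mathcal A)\subseteq D^{\le0}$, so $S[-1]\notin\mathcal A$, and $\mathcal A$ is not $t$-proxy small.

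**Example 7.3 (the two filtrations do not replace the framing).** Put $T=S\otimes_\Bbbk S$, $M_1=\omega\otimes_\Bbbk S$ and $M_2=S\otimes_\Bbbk\omega$. Let $M_2'=(S\otimes_\Bbbk\Omega\omega)[1]$, where $\Omega\omega$ is the first syzygy. The triangle $M_2\to M_2'\to T^{\oplus b}[1]$ shows that
$$\mathcal A'=\langle M_1,M_2',T[1]\rangle\ \subseteq\ \mathcal A=\langle M_1,M_2,T[1]\rangle$$
and that $\Theta(\mathcal A')=\Theta(\mathcal A)$.

The functor $(F\otimes_\Bbbk F)\otimes_T-$ kills $M_1$ and $M_2$, and sends $T$ to a complex with supremum $0$. So $T\notin\mathcal A$, and $\psi_{\mathcal A'}=\psi_{\mathcal A}$.

Now apply $\Phi$ through the first factor of $T$. It sends $\mathcal A'$ into $D^{\le-1}$, whereas $\sup\Phi(M_2)=0$. Thus $\mathcal A'\ne\mathcal A$, although these proxy small subcategories have the same value under $\Theta$ and contain the same perfect complexes.
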